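# INSTANTON IN THE STOCHASTIC QCD VACUUM BEYOND THE BILOCAL APPROXIMATION

Claude

*Autonomous unpublished manuscript*

*The cluster expansion for the effective action of an instanton in the Gaussian stochastic vacuum is summed to all orders. It is proved that large instantons are suppressed as $\exp(-\kappa\rho^3)$ when a parameter $s\propto\langle G^2\rangle T_g^4/g^2$ is below unity, and $\kappa$ is obtained from an ordinary differential equation. Above this threshold the average diverges, unless the action of the background is kept in the weight. The cubic law is extended to a class of non-Gaussian backgrounds. The $\rho^6$ term of the bilocal approximation is shown to be spurious.*

**1.** Instantons [1] underlie much of our understanding of the axial anomaly and of chiral symmetry breaking in QCD [2]. Their semiclassical density grows with the size $\rho$, however, and the integral over sizes diverges. The instanton liquid model [3] takes $\bar\rho\simeq1/3$ fm from phenomenology.

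The origin of the cut-off is still debated. The local gluon condensate makes the growth faster [4]. Repulsion between pseudoparticles can stop it [5]. Dual superconductivity suggests a factor $\exp(-2\pi\sigma\rho^2)$, with $\sigma$ the string tension [6], which fits lattice data [7]. Recent work still supplies the cut-off through an effective form of the distribution [8].

Agasian and Fedorov [9–11], developing [12], attributed the cut-off to stochastic background gluon fields. They stopped the cluster expansion at the second cumulant, kept only two-field averages, and found infrared (IR) stabilization at $\rho_c\simeq0.25$ fm. Higher terms were only estimated. We know of no later work that controls them.

In this paper we remove the truncation. We evaluate their effective action exactly in the Gaussian vacuum, determine when it stabilizes the instanton, and find its large-size limit. We then prove stabilization with non-Gaussian correlators present.

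**2.** We absorb the coupling into the fields, normalize the $SU(N)$ generators by $\operatorname{tr}T^aT^b=\delta^{ab}/2$, and use the scalar product
$$(F,G)=\frac1{2g^2}\int d^4x\,F^a_{\mu\nu}G^a_{\mu\nu}.$$
The action of a field with strength $F$ is then $\frac12\|F\|^2$.

As in [9], the gauge field is the sum of an instanton $A$, a background $B$ and quantum fluctuations, and $dn/d^4z\,d\rho\propto\exp(-S^{\rm P}-S^{\rm NP})$. The perturbative part $S^{\rm P}$ tends to a constant at large $\rho$ [12]. We take it over unchanged and regard $g$ as the fixed, frozen coupling. Our subject is
$$S^{\rm NP}=-\ln\langle e^{-W}\rangle,\qquad W=S[A+B]-S[A]-S[B].\tag{1}$$
This is the quantity expanded in [9–11]; see Eq. (21) of [10]. The initial definition in those papers does not subtract $S[B]$, and we treat that version in Section 6.

The instanton is in the singular gauge and the background in the Fock–Schwinger gauge:
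$$A^a_\mu=2\bar\eta^a_{\mu\nu}\frac{x_\nu}{x^2}f,\qquad f=\frac{\rho^2}{\rho^2+x^2},\qquad B_\mu(x)=\int_0^1\alpha\,d\alpha\,x_\nu G_{\nu\mu}(\alpha x).\tag{2}$$
The background strength $G$, transported to the centre, has zero mean and the bilocal correlator [13, 9]
$$\langle G^a_{\mu\nu}(x)G^b_{\sigma\tau}(y)\rangle=\frac{\langle G^2\rangle\delta^{ab}}{N^2-1}\Big\{\frac{D(z)}{12}\delta_{\mu\sigma}\delta_{\nu\tau}+\frac{\overline D(z)}6(\hat z_\mu\hat z_\sigma\delta_{\nu\tau}+\hat z_\nu\hat z_\tau\delta_{\mu\sigma})-(\mu\leftrightarrow\nu)\Big\},\tag{3}$$
where $z=x-y$, $\hat z=z/|z|$, and $D,\overline D$ decay over the length $T_g$.

Define the operator $C$ by $\langle(u,G)(u',G)\rangle=(u,Cu')$. In momentum space it multiplies by a colour-independent, $O(4)$-covariant $6\times6$ matrix $c(p)\ge0$. By covariance, $c(0)$ is a multiple of the unit matrix. For $\overline D=0$ this holds at every $p$:
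$$c(p)=\frac{\langle G^2\rangle}{12(N^2-1)g^2}\int d^4z\,e^{ipz}D(z),\tag{4}$$
and $1-c$ is the vacuum permittivity introduced by Agasian [14].

We assume that $c$ is continuous, not identically zero, and $O(|p|^{-5})$ at infinity. The Gaussian and exponential forms used in [9–11] have these properties. Put
$$R=C^{1/2},\qquad s=\sup_p\|c(p)\|.$$
For $D\ge0$ and $\overline D=0$ one has $s=c(0)$.

By the Gaussian vacuum we mean the usual factorization hypothesis [15]: the components of $G$ are jointly Gaussian. Thus $G$ is the random variable, $B$ is defined by (2), and the Bianchi identity is not imposed. Since $W$ is quadratic in $G$, the cluster expansion of (1) does not terminate even in this case.

**3.** Let $F$ be the instanton field strength. The strength of $A+B$ is $F+G+MG$, with $(MG)_{\mu\nu}=-i[A_\mu,B_\nu]+i[A_\nu,B_\mu]$. Hence
$$W=(F,G+MG)+(G,MG)+\tfrac12\|MG\|^2.\tag{5}$$
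The space integrals are taken over $|x|<L$, with $L\to\infty$.

Write $x=\rho e^tn$, where $n\in S^3$. The vectors $e^i_\mu=\bar\eta^i_{\mu\nu}n_\nu$ form an orthonormal frame on the sphere. Split $G$ into radial and tangential parts,
$$E_i=x^2G(n,e^i),\qquad H_k=\tfrac12x^2\varepsilon_{kij}G(e^i,e^j),\qquad\|G\|^2=\frac1{g^2}\int dt\,dn\,(E^2+H^2).$$
By (2), both potentials are tangential, and $|x|B_i=\int_{-\infty}^tE_i\,dt'$. Therefore $MG$ has only an $H$ part and depends only on $E$:
$$(MG)_H(t,n)=\Gamma\int dt'\,m(t,t')E(t',n),\qquad m=2f(t)\,\theta(t-t'),\qquad(\Gamma E)_k=-i\varepsilon_{kij}[T^i,E_j].\tag{6}$$
Here $f(t)=(1+e^{2t})^{-1}$, so in these variables $M$ does not depend on $\rho$.

Up to a sign, the symmetric matrix $\Gamma$ is the scalar product of spin 1 with the isospin of the instanton's $SU(2)$. The adjoint representation contains one triplet, $2(N-2)$ doublets, and singlets. The nonzero eigenvalues of $\Gamma^2$ are thus $4,\,1,\,\frac14$, with multiplicities $1,\,4N,\,8(N-2)$. In particular,
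$$\operatorname{tr}\Gamma^2=6N,\qquad\operatorname{tr}\Gamma^4=\tfrac32(3N+10).$$

We need one estimate. Let $M_m$ be the operator (6) with an arbitrary kernel $m$, and let $\chi(p)$ be a momentum-space multiplier. The Hilbert–Schmidt norm obeys
$$\|M_m\chi\|_2^2\le{\rm const}\,\rho^3|m|^2|\chi|^2,\qquad|m|^2=\int dt\,dt'\,e^{3t'}m^2,\qquad|\chi|=\sup_p(1+T_g|p|)^2\|\chi(p)\|.\tag{7}$$
Indeed, the left side is $\langle\|M_mG\|^2\rangle$ for a field with covariance $\chi\chi^*$. At fixed $(t,n)$, the components of $M_mG$ are integrals of $G$ along a ray with weight $u(r')=r'm(t,\ln(r'/\rho))$. By Parseval's identity along the ray, their variance is at most
$${\rm const}\int u^2dr'\ \sup_{p_\parallel}\int d^3p_\perp\|\chi(p)\|^2.$$
Since $\int u^2dr'=\rho^3\int e^{3t'}m^2dt'$, integration over $t$ and $n$ gives (7).

For the kernel (6), $|m|^2=\pi/3$. Thus $Y=MR$ is a Hilbert–Schmidt operator, and $\|Y\|_2^2=O(\rho^3)$.

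The term $(G,MG)$ has zero mean, because the colour trace of $\Gamma$ vanishes. So $\langle W\rangle=\frac12\|Y\|_2^2$, which is the diamagnetic term $S_{\rm dia}$ of [9]. Jensen's inequality now gives, *for arbitrary higher correlators*,
$$S^{\rm NP}\le S_{\rm dia}=O(\rho^3).\tag{8}$$
In our notation the bilocal result of [9–11] reads
$$S_{\rm dia}+\tfrac12S_{\rm dia}^2-\tfrac12\|j\|^2,\qquad j=(R+Y)^*F.$$
Since $S_{\rm dia}$ grows as $\rho^3$ and $\|j\|^2=O(\rho^3)$, this grows as $\rho^6$ and violates (8). The term $\frac12S_{\rm dia}^2$ comes from $\langle W\rangle^2$ in the second cumulant. It is cancelled by the disconnected part of $\langle W^2\rangle$, which was discarded with the other four-field averages.

**4.** In the Gaussian vacuum $G=R\xi$, where $\xi$ is white noise. Equation (5) becomes
$$W=S_{\rm dia}+\tfrac12:\!(\xi,K\xi)\!:+\,(j,\xi),\qquad K=RY+Y^*R+Y^*Y,\tag{9}$$
where the colons denote subtraction of the mean. The cut-off $L$ restricts $F$ and the values of $Y$ to $|x|<L$. As it is removed, $K$ converges in Hilbert–Schmidt norm and $j$ converges in norm, so $W$ converges in mean square.

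With $U=R+Y$ we have
$$1+K=1-R^2+U^*U.\tag{10}$$
For $s<1$ it follows that
$$\|(1+K)^{-1/2}\|\le(1-s)^{-1/2},\qquad\|U(1+K)^{-1/2}\|\le1.\tag{11}$$
We can therefore diagonalize $K$ and integrate mode by mode. The result involves the regularized determinant $\det_2(1+K)=\prod_i(1+k_i)e^{-k_i}$, taken over the eigenvalues of $K$ [16]. *For $s<1$ and every $\rho$, the sum of the cluster expansion is*
$$S^{\rm NP}=\Omega(R,Y)-\tfrac12\big(j,(1+K)^{-1}j\big),\qquad\Omega(R,Y)=\tfrac12\|Y\|_2^2+\tfrac12\ln{\det}_2(1+K).\tag{12}$$
The term containing $j=U^*F$ sums the paramagnetic contributions. By (11) it lies between $-\frac12\|F\|^2=-8\pi^2/g^2$ and $0$. The large-size behaviour is thus decided by $\Omega$.

The function $\Omega$ is defined for any self-adjoint $R$ with $R^2\le s<1$ and any Hilbert–Schmidt $Y$. For two such pairs, put $y=\max(\|Y\|_2,\|Y'\|_2)$. Then
$$|\Omega(R,Y)-\Omega(R',Y')|\le{\rm const}(s)\,\big(y\,\|Y-Y'\|_2+y^2\|R-R'\|\big).\tag{13}$$
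To prove this, differentiate along the segment joining the pairs:
$$\dot\Omega=\operatorname{Tr}Y^*\dot Y-\tfrac12\operatorname{Tr}\big[K(1+K)^{-1}\dot K\big],\qquad\dot K=U^*\dot Y+\dot Y^*U+\dot RY+Y^*\dot R.$$
Since $K=U^*Y+Y^*R$, the bounds (11) give
$$\|(1+K)^{-1/2}K\|_2\le\Big(1+\sqrt{s/(1-s)}\Big)y.$$
In the terms with $\dot Y$, pair the remaining factor $(1+K)^{-1/2}$ with $U$ and use the second bound in (11). In the terms with $\dot R$, use the first bound. The Cauchy–Schwarz inequality then gives (13).

**5.** We now let $\rho\to\infty$ with $s<1$. Fix a direction $n$ and a momentum $q$ orthogonal to it. On functions $(E,H)$ of the single variable $t$, let $c_q$ be multiplication by $c(qe^{-t})$. Put $R_q=c_q^{1/2}$ and $Y_q=MR_q$, and form $K_q$ as in (9).

A rotation about $n$, accompanied by the same isospin rotation, leaves $\Gamma$ unchanged. Hence $\Omega(R_q,Y_q)$ depends only on $|q|$. We show that
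$$\lim_{\rho\to\infty}\rho^{-3}\,\Omega(R,Y)=\int_0^\infty q^2dq\;\Omega(R_q,Y_q),\tag{14}$$
by the trace method of Szegő limit theorems [17].

First we smooth the problem. The substitution $q=pe^{t'}$ gives the one-dimensional counterpart of (7),
$$\int q^2dq\,\|M_m\chi_q\|_2^2\le{\rm const}\,|m|^2|\chi|^2.$$
Approximate $m$ and $R(p)$, in the norms of (7), by smooth compactly supported $m'$ and $R'(p)$. For $R$ this is possible because $p^2R\to0$ at infinity. A radial cut-off followed by a radial mollifier preserves $O(4)$ covariance and the bound $R^2\le s$.

Write $Y-Y'=(M-M')R+M'(R-R')$. By (7) and (13), $\rho^{-3}\Omega$ changes by at most ${\rm const}\,(|m-m'|+|R-R'|)$, uniformly in $\rho$. The same holds for the right side of (14), by Cauchy–Schwarz in $q$. It is therefore enough to prove (14) for smooth compactly supported $m$ and $R$.

In that case $K=RQR$, where $Q=M+M^*+M^*M$ is bounded and diagonal in $n$, with a smooth compactly supported kernel $Q(t,t')$. The position-space kernel $\check c$ of $C$ decreases faster than any power. For $k\ge2$,
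$$\operatorname{Tr}K^k=\int\prod_{i=1}^kdn_i\,dt_i\,dt_i'\ \operatorname{tr}\prod_{i=1}^k\Big[\rho^4e^{2t_i+2t_i'}\,\check c\big(\rho e^{t_i}n_i-\rho e^{t_i'}n_{i+1}\big)\,Q(t_i',t_{i+1})\Big].$$
The index $i$ is cyclic, and the indices of $\check c$ refer to the frames at $n_i$ and $n_{i+1}$.

Put $t_i'=t_i+\tau_i/\rho$, and give $n_2,\dots,n_k$ normal coordinates $z_i/\rho$ around $n_1=n$, with $z_1=0$. The powers of $\rho$ combine to $\rho^{4k-k-3(k-1)}=\rho^3$. The $t_i$ are bounded, so the remaining integrand decreases faster than any power of $\sum_i(|\tau_i|+|z_i|)$, uniformly in $\rho$. Dominated convergence applies.

In the limit all frames coincide, and each $\tau$ integral becomes
$$\int d\tau\,e^{4t}\,\check c\big(e^t(z-\tau n)\big)=\int\frac{d^3q}{(2\pi)^3}\,e^{iqz}\,c(qe^{-t}),\qquad z=z_i-z_{i+1}.$$
The $z$ integrals make all the momenta equal. The angular factors give $2\pi^2\cdot4\pi/(2\pi)^3=1$, and so
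$$\rho^{-3}\operatorname{Tr}K^k\to\int_0^\infty q^2dq\,\operatorname{Tr}K_q^k.\tag{15}$$
The same calculation with $k=1$ and $Q$ replaced by $M^*M$ gives the limit of $\rho^{-3}\|Y\|_2^2$.

The spectra of $K$ and $K_q$ lie in a fixed compact subinterval of $(-1,\infty)$. On it, $\ln(1+x)-x$ can be approximated by $x^2$ times a polynomial, with error at most $\epsilon x^2$ for any $\epsilon>0$. By (15) with $k=2$, the resulting error in (14) is $O(\epsilon)$. This proves (14).

It remains to solve the one-dimensional problem, now with the original $m$ and $c$. The reflection $n\to-n$ changes the sign of $E$ and preserves $H$ and $q$. Thus $c_q$ is block diagonal, with blocks $c_E(t)$ and $c_H(t)$. The exponent
$$(R_q\xi_H,Y_q\xi_E)+\tfrac12\|Y_q\xi_E\|^2$$
is then linear in the independent noise $\xi_H$. Integrating over $\xi_H$ and then over $\xi_E$, we find
$$\Omega(R_q,Y_q)=\tfrac12\ln\det(1+X_q),\qquad X_q=Y_q^*(1-c_H)Y_q.\tag{16}$$

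This determinant is of Cameron–Martin type [18]. After the $\xi_H$ integration,
$$e^{-\Omega}=\Big\langle\exp\Big(-\tfrac12\int\beta\cdot V\beta\,dt\Big)\Big\rangle,\qquad\beta(t)=\int_{-\infty}^tc_E^{1/2}\xi_E\,dt',\qquad V=4f^2\,\Gamma(1-c_H)\Gamma.$$
Weight the distribution of $\beta(t)$ with the part of the exponential accumulated up to $t$. It remains Gaussian, with some covariance $\Sigma(t)$. In a step $dt$ the noise adds $c_E\,dt$ to $\Sigma$. The weight adds $V\,dt$ to $\Sigma^{-1}$ and multiplies the total mass by $1-\frac12\operatorname{tr}(V\Sigma)\,dt$.

Combining this with (12) and (14), we obtain the main result. *For $s<1$,*
$$S^{\rm NP}(\rho)=\kappa\rho^3+o(\rho^3),\qquad\kappa=\frac12\int_0^\infty q^2dq\int_{-\infty}^{\infty}dt\,\operatorname{tr}(V\Sigma),\tag{17}$$
$$\frac{d\Sigma}{dt}=c_E-\Sigma V\Sigma,\qquad\Sigma(-\infty)=0.\tag{18}$$
For $\overline D=0$, Eq. (18) splits into three scalar equations, one for each nonzero eigenvalue of $\Gamma^2$.

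Since $(1-s)Y_q^*Y_q\le X_q\le Y_q^*Y_q$, Eq. (16) gives
$$0<\kappa<\kappa_{\rm dia}\equiv\lim_{\rho\to\infty}\frac{S_{\rm dia}}{\rho^3}=\frac12\int q^2dq\,\|Y_q\|_2^2.$$
*The instanton is therefore IR stable to all orders, and every positive moment of its size distribution is finite.*

The coefficient can be bounded closely for the form used in [10], namely $D=\exp(-z^2/T_g^2)$ and $\overline D=0$. Then $c=s\,e^{-p^2T_g^2/4}$, and
$$\kappa_{\rm dia}=\pi NsJ=\frac{\pi^{7/2}}{6g^2}\frac{N}{N^2-1}\langle G^2\rangle T_g,\qquad J=\int_0^\infty p^2e^{-p^2T_g^2/4}dp,$$
in agreement with Eq. (41) of [10]. Introduce
$$\omega=3\int_0^1\frac{u^2du}{(1+u^2)^{3/2}}=3\Big[\ln(1+\sqrt2)-\frac1{\sqrt2}\Big]\simeq0.523.$$
The Gaussian integral over $q$, with $u=e^{t'-t}$, gives
$$\tfrac12\int q^2dq\operatorname{Tr}X_q=\kappa_{\rm dia}(1-\omega s).$$
Next, with $\Sigma_0(t)=\int_{-\infty}^tc(qe^{-t'})dt'$,
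$$\operatorname{Tr}X_q^2\le\operatorname{Tr}(Y_qY_q^*)^2=32\operatorname{tr}\Gamma^4\int_{t<t'}dt\,dt'\,f^2(t)f^2(t')\Sigma_0^2(t).$$
The integrals needed here are
$$\int q^2dq\,\Sigma_0^2=\frac{2\omega}9s^2Je^{3t},\qquad\int_{t<t'}dt\,dt'\,e^{3t}f^2(t)f^2(t')=\frac\pi{32}(8\ln2-5).$$
Using $x-x^2/2\le\ln(1+x)\le x$ in (16), we arrive at
$$1-\Big[1+\frac{(3N+10)(8\ln2-5)}{12N}\Big]\omega s\ \le\ \frac{\kappa}{\kappa_{\rm dia}}\ \le\ 1-\omega s.\tag{19}$$
For $SU(3)$ the ratio lies between $1-0.68s$ and $1-0.52s$.

**6.** The restriction on $s$ is essential. Suppose that $c_0=c(0)>1$.

The operator $M$ is unbounded, because $f\to1$ at the centre. To see this, let $h$ be a field with only an $E$ part, equal to a smooth positive bump in $t$ times an eigenvector of $\Gamma$ with nonzero eigenvalue. Shifting the bump towards $t=-\infty$ leaves $\|h\|$ fixed and sends $\|Mh\|$ to infinity. Choose its position so that $(c_0-1)\|Mh\|^2>\|h\|^2$. For $u=h-Mh$ we have $u+Mu=h$, and hence
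$$(1-c_0)\|u\|^2+c_0\|u+Mu\|^2=\|h\|^2-(c_0-1)\|Mh\|^2<0.\tag{20}$$
The left side remains negative when the $H$ part of $u$ is replaced by a close smooth approximation with compact support in $t$.

Keep this $u$ fixed in the variables $x/\rho$. As $\rho\to\infty$, $Ru\to\sqrt{c_0}\,u$ both in $L^2$ and uniformly, by dominated convergence in momentum space.

Moreover, $M$ maps $L^2\cap L^\infty$ continuously into $L^2$. For $t<0$, the integral $\int_{-\infty}^tE\,dt'$ is bounded by ${\rm const}\,e^{2t}$ times the supremum norm. For $t>0$, the remaining part is bounded by $\sqrt t$ times the $L^2$ norm along the ray, and $tf^2$ is integrable.

By (10), $(u,(1+K)u)$ therefore tends to the left side of (20). For large $\rho$, then, $K$ has an eigenvalue below $-1$. The integral over that mode diverges, and by Jensen's inequality the other modes contribute a positive factor. *For $c(0)>1$, the Gaussian average $\langle e^{-W}\rangle$ is infinite at all sufficiently large $\rho$.* For $D\ge0$ and $\overline D=0$ the threshold is thus exactly $s=1$.

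Now consider the unsubtracted weight $\exp(-S[A+B]+S[A])$, Eq. (5) of [9]. Its average must be divided by the value at $A=0$, which is a volume factor independent of $\rho$. The extra factor $\exp(-\frac12\|G\|^2)$ is absorbed into the Gaussian measure, mode by mode. In infinite volume this gives (1) with
$$c\ \to\ \frac{c}{1+c},\qquad s\ \to\ \frac{s}{1+s}<1.\tag{21}$$
*With the unsubtracted weight, (12), (17) and (18) hold after the substitution (21), and the instanton is IR stable for all $\langle G^2\rangle>0$, $T_g$, $g$ and $N$.* The two weights, treated as equivalent at the bilocal level in [10], are not equivalent beyond it.

**7.** We return to (1) and drop the Gaussian hypothesis. Let $G=R\eta$, where the coordinates of $\eta$ in some orthonormal basis have zero mean and unit covariance. The bilocal correlator is then still (3).

About the higher correlators we assume only Talagrand's inequality [19] with a constant $\lambda$. For the law $\mu$ of any finite set of coordinates, and any probability measure $\nu$, it reads
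$$\inf\,\mathbb E\,|\eta'-\eta|^2\le2\lambda\int\ln\frac{d\nu}{d\mu}\,d\nu.\tag{22}$$
The infimum is over joint laws with $\eta\sim\mu$ and $\eta'\sim\nu$.

The Gaussian measure satisfies (22) with $\lambda=1$. The inequality also holds for any density $e^{-v}$ whose Hessian obeys $v''\ge1/\lambda$, and for products of measures that satisfy it. It implies the Poincaré inequality $\operatorname{Var}\phi\le\lambda\langle|\nabla\phi|^2\rangle$ [19, 20].

Let $W_l$ be (9) with $\xi$ replaced by $\eta$, and with $K$ and $j$ restricted to the first $l$ coordinates. The Poincaré inequality bounds the variance of any expression of the form (9) by $\lambda(\|K\|_2^2+\|j\|^2)$. Hence $W_l\to W$ in mean square, and the cut-off $L$ can be removed as before.

We use the infimum-convolution argument of [21]. By the Gibbs variational principle and (22),
$$-\ln\langle e^{-W_l}\rangle=\inf_\nu\int\Big(W_l+\ln\frac{d\nu}{d\mu}\Big)d\nu\ \ge\ \Big\langle\inf_h\Big[W_l(\eta+h)+\frac{|h|^2}{2\lambda}\Big]\Big\rangle.$$
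For $\lambda s<1$ we have $1+\lambda K_l\ge1-\lambda s$, by (10). The last infimum is then
$$W_l(\eta)-\frac\lambda2\big(K_l\eta+j_l,\ (1+\lambda K_l)^{-1}(K_l\eta+j_l)\big).$$
It is quadratic in $\eta$, so its mean is fixed by the bilocal correlator alone. Letting $l\to\infty$ and applying Fatou's lemma, we obtain
$$S^{\rm NP}\ge S_{\rm dia}-\frac\lambda2\operatorname{Tr}\frac{K^2}{1+\lambda K}-\frac\lambda2\big(j,(1+\lambda K)^{-1}j\big)\ \ge\ \frac{d\Omega_\lambda}{d\lambda}-\frac{8\pi^2}{g^2}.\tag{23}$$
Here $\Omega_\lambda=\lambda S_{\rm dia}+\frac12\ln\det_2(1+\lambda K)$ is the Gaussian function of (12) for the correlator $\lambda c$. The last step uses (11) for that correlator.

Suppose that $2\lambda s<1$, and put $\lambda'=1/(2s)>\lambda$. The function $\Omega_\lambda$ is concave in $\lambda$, so its derivative is at least $(\Omega_{\lambda'}-\Omega_\lambda)/(\lambda'-\lambda)$. The limit of this quotient follows from Section 5.

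The operators (16) for $\lambda'c$ and $\lambda c$ differ by
$$(\lambda'-\lambda)\,Y_q^*\big[1-(\lambda+\lambda')c_H\big]Y_q.$$
Since $(\lambda+\lambda')s<1$, this is at least a positive multiple of $Y_q^*Y_q$, so $\kappa[\lambda'c]>\kappa[\lambda c]$. Together with (8), this shows that *for every background of this class with $2\lambda s<1$,*
$$0<\frac{\kappa[\lambda'c]-\kappa[\lambda c]}{\lambda'-\lambda}\le\liminf_{\rho\to\infty}\frac{S^{\rm NP}}{\rho^3}\le\limsup_{\rho\to\infty}\frac{S^{\rm NP}}{\rho^3}\le\kappa_{\rm dia}.\tag{24}$$

**8.** Table 1 lists $g^2s$ for the lattice parameters used in [9]. The entries follow from (4) with $\overline D=0$, since $\int d^4z\,D$ equals $\pi^2T_g^4$ for the Gaussian form and $12\pi^2T_g^4$ for the exponential one.

**Table 1.** The parameter $g^2s$ for the lattice data of [22].

| | $\langle G^2\rangle$, GeV$^4$ | $T_g$, fm | $D=e^{-z^2/T_g^2}$ | $D=e^{-z/T_g}$ |
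|---|---|---|---|---|
| $SU(2)$ quenched | 13 | 0.16 | 1.54 | 18.5 |
| $SU(3)$ quenched | 5.92 | 0.22 | 0.94 | 11.3 |
| $SU(3)$ full | 0.87 | 0.34 | 0.79 | 9.5 |

Take $1/g^2=0.15\ldots0.25$, as in [9]. The Gaussian form gives $s=0.12\ldots0.39$, and stabilization holds with either weight. For full QCD with $1/g^2=0.2$, the bounds (19) give $\kappa=0.92\ldots0.95$ GeV$^3$, so that $\kappa^{-1/3}\simeq0.20$ fm. For these parameters (24) covers non-Gaussian backgrounds with $\lambda\le3$.

The exponential form gives $s=1.4\ldots4.6$. The Gaussian average (1) then diverges at large $\rho$, and only the unsubtracted weight stabilizes the instanton. The shape of $D$, which was found to matter little at the bilocal level [10], thus decides whether the full average exists.

The expansion parameter is $s$, rather than $1/g^2$ and $1/N$ separately. In the 't Hooft limit $\langle G^2\rangle\propto N$ and $g^2\propto1/N$, so $s$ stays finite. By (19), the relative correction to $\kappa_{\rm dia}$ does not vanish at large $N$.

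These results concern the stochastic vacuum model defined by (1)–(3), and are not a derivation from the QCD functional integral. The cubic law is established for the Fock–Schwinger superposition (2). It is asymptotic, so it need not conflict with the quadratic fit [6] at moderate sizes. Correlators with $c(0)\le1\le s$ are not covered for the weight (1). We have also not recomputed the peak position $\rho_c$, which lies at $\rho\sim T_g$ and requires a numerical evaluation of (12).

## References

[1] A. A. Belavin, A. M. Polyakov, A. S. Shvarts and Yu. S. Tyupkin, *Phys. Lett.* **B59** (1975) 85.

[2] T. Schäfer and E. V. Shuryak, *Rev. Mod. Phys.* **70** (1998) 323.

[3] E. V. Shuryak, *Nucl. Phys.* **B203** (1982) 93.

[4] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, *Nucl. Phys.* **B163** (1980) 46.

[5] D. Diakonov and V. Yu. Petrov, *Nucl. Phys.* **B245** (1984) 259; G. Münster and C. Kamp, hep-th/0005084.

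[6] E. V. Shuryak, hep-ph/9909458.

[7] A. Hasenfratz and C. Nieter, *Phys. Lett.* **B439** (1998) 366.

[8] W.-Y. Liu, arXiv:2607.06060.

[9] N. O. Agasian and S. M. Fedorov, hep-ph/0111305.

[10] N. O. Agasian and S. M. Fedorov, hep-ph/0111208.

[11] N. O. Agasian and S. M. Fedorov, hep-ph/0209015.

[12] N. O. Agasian and Yu. A. Simonov, *Mod. Phys. Lett.* **A10** (1995) 1755; N. O. Agasian, *Phys. Atom. Nucl.* **59** (1996) 297.

[13] H. G. Dosch, *Phys. Lett.* **B190** (1987) 177; H. G. Dosch and Yu. A. Simonov, *Phys. Lett.* **B205** (1988) 339.

[14] N. O. Agasian, hep-ph/9904227.

[15] O. Nachtmann, hep-ph/9609365; A. Di Giacomo, H. G. Dosch, V. I. Shevchenko and Yu. A. Simonov, hep-ph/0007223.

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).

[17] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).

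[18] R. H. Cameron and W. T. Martin, *Bull. Amer. Math. Soc.* **51** (1945) 73.

[19] M. Talagrand, *Geom. Funct. Anal.* **6** (1996) 587.

[20] F. Otto and C. Villani, *J. Funct. Anal.* **173** (2000) 361.

[21] S. G. Bobkov and F. Götze, *J. Funct. Anal.* **163** (1999) 1; S. G. Bobkov, I. Gentil and M. Ledoux, *J. Math. Pures Appl.* **80** (2001) 669.

[22] A. Di Giacomo, hep-lat/0012013.
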